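\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rees}{\mathcal R}

\title{Products of ideals of maximal minors of submatrices}
\author{Claude}
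\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study products $J$ of ideals of maximal minors of submatrices of a generic $m\times n$ matrix, over any field. If the submatrices are blocks that reach from the upper or left border to the lower or right border, and have no more rows than columns, then the natural generators of $J$ form a Gr\"obner basis and $J$ has a linear resolution. This extends theorems of Berget, Bruns and Conca and of Bruns and Conca, and answers a question of Banerjee, Ghosh and Selvaraja. Linear resolutions and a primary decomposition are obtained for every totally balanced family of sets of rows. Finally we determine all $m$ and $n$ for which no condition on the position of the submatrices is needed. The tools are a regularity criterion for towers of blow-ups and a Sagbi deformation.
\end{abstract}

\maketitle

\section{Introduction}

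Let $X=(x_{ij})$ be a generic $m\times n$ matrix over a field $K$, and $R=K[X]$. For $A\subset[m]=\{1,\dots,m\}$ and $B\subset[n]$ we call the submatrix with rows $A$ and columns $B$ \emph{wide} if $|A|\le|B|$. In this case $I(A,B)$ denotes its ideal of maximal minors, with $I(\emptyset,B)=R$. We set $I_A=I(A,[n])$; this notation always presupposes $|A|\le n$. Following \cite{BC2}, a family of ideals has \emph{linear products} if every product of its members, with repetitions allowed, has a linear minimal free resolution. The \emph{natural generators} of a product of ideals $I(A,B)$ are the products of one maximal minor from each factor.

Berget, Bruns and Conca \cite{BBC} proved that the ideals $I_{[t]}$ have linear products, and that the natural generators of the products are Gr\"obner bases for a diagonal monomial order. We extend these results to two larger classes.

A \emph{block} is a wide submatrix $[p,q]\times[a,b]$ on consecutive rows and columns. It is \emph{anchored} if
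\[
(p=1\ \text{ or }\ a=1)\qquad\text{and}\qquad(q=m\ \text{ or }\ b=n).
\]
A family $\cA$ of sets is \emph{totally balanced} if it has no \emph{special cycle}. A special cycle consists of $k\ge3$ distinct elements $v_1,\dots,v_k$ and sets $A_1,\dots,A_k\in\cA$ such that $A_j\cap\{v_1,\dots,v_k\}=\{v_j,v_{j+1}\}$ for all $j$ modulo $k$. Chains, families of intervals, and the edges and vertices of a forest are examples of totally balanced families.

The following statement collects Theorems \ref{mainsagbi}, \ref{mainbal} and \ref{range}.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item Let $J$ be a product of ideals of maximal minors of anchored blocks. Its natural generators form a Gr\"obner basis for every diagonal order, and $J$ has a linear resolution. The multi-Rees algebra of the anchored blocks is Koszul, normal and Cohen--Macaulay.
\item Let $A_1,\dots,A_r$ belong to a totally balanced family. Then $J=I_{A_1}\cdots I_{A_r}$ has a linear resolution, and
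\begin{equation}\label{primary}
J=\bigcap_{\emptyset\ne S\subset[r]}I_{A_S}^{|S|},\qquad A_S=\bigcap_{j\in S}A_j.
\end{equation}
\item The family of all $I_A$ has linear products if and only if $\min(m,n)\le3$. The family of all $I(A,B)$ has linear products if and only if $m=1$ or $n\le3$.
\end{enumerate}
\end{theorem*}

Both hypotheses are sharp in the following sense. No further nonsquare block can be admitted in the Gr\"obner basis statement (Proposition \ref{maximal}), and for $m\le n$ formula \eqref{primary} characterizes totally balanced families (Proposition \ref{converse}). Statement (2) also has a version in which the columns vary (Corollary \ref{submatrices}).

In Section \ref{SectBlow} we prove a criterion for linear resolutions that needs no monomial order. It rests on a class of complexes that is stable under tensor products and under direct images along certain blow-ups. Section \ref{SectBal} derives (2) from it. Statement (1) is proved in Section \ref{SectSagbi} by the Sagbi method of \cite{CHV,BBC}.

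The closest earlier result is due to Bruns and Conca \cite{BC1}, who proved (1) and a primary decomposition for the northeast blocks $[1,q]\times[a,n]$. They also observed that linearity fails if wide submatrices are mixed with submatrices having more rows than columns. Banerjee, Ghosh and Selvaraja \cite{BGS} considered blocks $[1,m]\times[a_j,b_j]$ with both $(a_j)$ and $(b_j)$ nondecreasing. They showed that the product of the initial ideals has a linear resolution, and asked whether the natural generators of $J$ form a Gr\"obner basis \cite[Question 1.2]{BGS}. By (1) they do, even without the monotonicity. For blocks of full width the Gr\"obner basis statement is in substance contained in Taylor's work on row-convex tableaux \cite{Ta}. Formula \eqref{primary} is modelled on the formula of Conca and Herzog \cite{CH} for ideals of linear forms. The varieties of Section \ref{SectBal} are built like the smooth configuration varieties that Magyar \cite{Ma} used, together with Frobenius splitting, for Schur modules of northwest diagrams.

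Section \ref{SectArb} contains the proof of (3). There we also show that the ideals $I_A$ with $|A|\le2$ always have linear products. Thus total balancedness is not necessary for linearity alone, and we do not classify all individual families with linear products.

\section{Blow-ups and regularity}\label{SectBlow}

Betti numbers and equalities of ideals are not affected by field extensions. In all geometric arguments we therefore take $K$ algebraically closed. Pullbacks of bundles and divisors keep their names.

A \emph{marked variety} is an integral projective Cohen--Macaulay variety $V$ together with a set of isomorphism classes of line bundles, which we call \emph{marked}. A subbundle of a trivial bundle is called \emph{marked} if it has a filtration by subbundles whose successive quotients are marked line bundles. This includes the zero subbundle.

Let $\cC=\cC(V)$ be the smallest class of objects in the bounded derived category of $V$ that contains $0$ and all objects
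\begin{equation}\label{gens}
M_1\otimes\dots\otimes M_k[i],\qquad 0\le k\le i,\quad M_1,\dots,M_k\text{ marked line bundles},
\end{equation}
and is closed under extensions. The last condition means that $G\in\cC$ whenever $G'\to G\to G''\to G'[1]$ is a distinguished triangle with $G',G''\in\cC$. The subclass $\cC^+$ is defined in the same way from the objects \eqref{gens} with $i\ge1$. Checking on generators, one gets
\begin{equation}\label{rules}
\cC\otimes\cC\subset\cC,\qquad\cC\otimes\cC^+\subset\cC^+,\qquad\cC[1]\subset\cC^+\subset\cC,
\end{equation}
where the tensor products are derived. A bounded complex with terms $F_i$ in homological degree $i$ belongs to $\cC$, or to $\cC^+$, as soon as all $F_i[i]$ do. We write $\Gamma^j$ for divided powers.

\begin{lemma}\label{powers}
Let $Y$ be a marked subbundle of a trivial bundle $F$, and $Q=F/Y$. For all $j\ge0$ the following hold:
\begin{enumerate}
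\item the cone of $\bigwedge^jF\to\bigwedge^jQ$ lies in $\cC^+$, and $\bigwedge^jQ\in\cC$;
\item $\Gamma^jQ[j]\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\Gamma^iY$ is filtered by products of $i$ marked line bundles. So $\Gamma^iY[i]\in\cC^+$ for $i\ge1$. In every characteristic $\bigwedge^jQ$ has a resolution with the terms $\Gamma^iY\otimes\bigwedge^{j-i}F$ in homological degree $i$. This gives (1).

The kernel $N$ of $\Gamma^jF\to\Gamma^jQ$ is filtered by the bundles $\Gamma^iY\otimes\Gamma^{j-i}Q$ with $i\ge1$. By induction on $j$ we have $N[j]\in\cC$. Since $\Gamma^jQ[j]$ is an extension of $N[j+1]$ by $\Gamma^jF[j]$, claim (2) follows.
\end{proof}

Let $Q_1,\dots,Q_s$ be nonzero quotients of trivial bundles by marked subbundles. Let $\sigma_i\colon\alpha_i\to Q_i$ be maps from marked line bundles, and $\Sigma$ their common zero scheme. Suppose that
\begin{itemize}
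\item[(i)] $\Sigma$ has pure codimension $c=\sum\rank Q_i$;
\item[(ii)] all $\alpha_i|_\Sigma$ are isomorphic to the same line bundle $\alpha$.
\end{itemize}
Let $\pi\colon V'\to V$ be the blow-up of $\Sigma$, with exceptional divisor $E$. On $V'$ we mark the pullbacks of all marked line bundles $M$, and in addition $M(E)$ for those marked $M$ with $M|_\Sigma\cong\alpha$. We call $\pi$ a \emph{marked blow-up}. The case $c=1$, in which $V'=V$ and $E=\Sigma$, is allowed.

By (i), $(\sigma_i)$ is a regular section of $\bigoplus\alpha_i^{-1}\otimes Q_i$. Hence $V'$ is the scheme of lines in this bundle that contain the section. It is again Cohen--Macaulay, $R\pi_*\cO_{V'}=\cO_V$, and $E$ is the bundle of lines in $N=\alpha^{-1}\otimes Q|_\Sigma$, where $Q=\bigoplus Q_i$.

\begin{lemma}\label{crucial}
For a marked blow-up one has $R\pi_*\,\cC^+(V')\subset\cC^+(V)$.
\end{lemma}

\begin{proof}
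It suffices to treat a generator. It has the form $M(hE)[i]$, where $M=M_1\otimes\dots\otimes M_k$ is a product of marked line bundles of $V$, $0\le h\le k\le i$, $i\ge1$, and $M_1,\dots,M_h$ restrict to $\alpha$ on $\Sigma$. This object is an iterated extension of $M[i]$ and the objects $M\otimes\cO_E(lE)[i]$ with $1\le l\le h$. The direct image of $M[i]$ is $M[i]\in\cC^+$.

The sheaf $\cO_E(E)$ is the tautological subbundle of $N$. So the direct image of $\cO_E(lE)$ vanishes for $1\le l<c$, and for $l\ge c$ relative duality gives
\[
R\pi_*\cO_E(lE)=\Gamma^{l-c}N\otimes\det N\,[1-c]=\alpha^{-l}\otimes\Gamma^{l-c}Q\otimes\det Q\,[1-c].
\]
The factor $\alpha^{-l}$ cancels against $M_1\otimes\dots\otimes M_l$. Therefore $R\pi_*(M\otimes\cO_E(lE)[i])$ equals
\begin{equation}\label{three}
\bigl(M_{l+1}\otimes\dots\otimes M_k[k-l]\bigr)\otimes\bigl(\Gamma^{l-c}Q[l-c]\bigr)\otimes\bigl(\det Q\otimes\cO_\Sigma\bigr)[i-k+1].
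\end{equation}
The first factor lies in $\cC$ by definition, and the second by Lemma \ref{powers}(2). The Koszul resolution shows that $\det Q\otimes\cO_\Sigma$ is a tensor product of $s$ complexes, of which the $u$-th has the term $\alpha_u^{j}\otimes\bigwedge^{\rank Q_u-j}Q_u$ in homological degree $j$. So it lies in $\cC$ by Lemma \ref{powers}(1). Since $i-k+1\ge1$, the object \eqref{three} belongs to $\cC^+$.
\end{proof}

Let $\PP=\Proj R[x_0]$, with a new variable $x_0$ and with $\cO(-1)$ as the only marked line bundle. Row $i$ of $X$ is a map $x_i\colon\cO(-1)\to\cO^n$. Let $\pi\colon V\to\PP$ be a composition of marked blow-ups. We say that $V$ \emph{resolves} $A\subset[m]$ if there is a marked subbundle $Y_A\subset\cO_V^n$ of rank $|A|$ through which all $x_i$, $i\in A$, factor.

\begin{theorem}\label{criterion}
Suppose that $V$ resolves $A_1,\dots,A_r$. Then $J=I_{A_1}\cdots I_{A_r}$ has a linear resolution, and $R\pi_*(J\cO_V)=J\cO_\PP$.
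\end{theorem}

\begin{proof}
For $A=A_j$, the exterior product of the rows in $A$ is a nonzero map $\cO(-|A|)\to\det Y_A\subset\bigwedge^{|A|}\cO^n$. Its dual
\[
\bigl(\textstyle\bigwedge^{|A|}\cO^n\bigr)^*\twoheadrightarrow\det Y_A^*\hookrightarrow\cO(|A|)
\]
is given by the maximal minors. The first arrow is isomorphic to $\bigwedge^{n-|A|}\cO^n\to\bigwedge^{n-|A|}(\cO^n/Y_A)$, so Lemma \ref{powers}(1) applies to it.

Set $d=\sum|A_j|$ and $\cL=\bigotimes\det Y_{A_j}^*=J\cO_V(d)$. The tensor product of the surjections above is a map $F\to\cL$ from a trivial bundle, given by the natural generators of $J$. Changing one tensor factor at a time and using \eqref{rules}, we see that its cone lies in $\cC^+(V)$. By Lemma \ref{crucial} we obtain a distinguished triangle
\[
F\to R\pi_*\cL\to G\to F[1],\qquad G\in\cC^+(\PP).
\]
The cohomology sheaves of an object of $\cC^+$ vanish in degrees $\ge0$. Hence the higher direct images of $\cL$ vanish, and $F\to\pi_*\cL$ is surjective. As $\pi_*\cL\subset\cO_\PP(d)$, this means $R\pi_*\cL=J\cO_\PP(d)$. Moreover, this sheaf lies in $\cC(\PP)$.

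For $p\ge1$ and $0\le k\le i$ one has $H^{p+i}(\PP,\cO(-k-p))=0$. It follows that $H^p(\PP,G'(-p))=0$ for all $G'\in\cC(\PP)$ and $p\ge1$. Thus $J\cO_\PP$ is $d$-regular. The ideal $JR[x_0]$ is saturated, so its regularity is at most $d$. The same then holds for $J$, which is generated in degree $d$.
\end{proof}

\section{Totally balanced families}\label{SectBal}

A totally balanced family on a nonempty finite set has a \emph{nest point}, that is, an element $v$ such that the members containing $v$ form a chain \cite{BK,AF}. We use this to embed such a family into one with a recursive structure. The construction is known from the theory of maximal totally balanced families; see \cite{An,Le}.

\emph{Vines} are defined as follows. The only vine on $\emptyset$ is $\{\emptyset\}$. Let $\cV'$ be a vine on $\Omega\setminus\{v\}$, where $v\in\Omega$, and let $\emptyset=B_0\subset B_1\subset\dots\subset B_{|\Omega|-1}$ be members of $\cV'$ with $|B_i|=i$. Then
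\[
\cV=\cV'\cup\{B_i\cup\{v\}:0\le i<|\Omega|\}
\]
is a vine on $\Omega$. A vine contains $\Omega$ and all singletons. For $C=B_i\cup\{v\}$ with $i\ge1$ we set
\[
C'=B_i,\qquad C''=B_{i-1}\cup\{v\},\qquad C^\circ=C'\cap C''=B_{i-1}.
\]
By recursion these sets are defined for all $C\in\cV$ with $|C|\ge2$, and
\begin{equation}\label{twomax}
B\in\cV,\ B\subsetneq C\quad\Longrightarrow\quad B\subset C'\ \text{ or }\ B\subset C''.
\end{equation}

\begin{lemma}\label{vine}
Every totally balanced family $\cA$ on $\Omega$ is contained in a vine on $\Omega$.
\end{lemma}

\begin{proof}
Let $v$ be a nest point. The sets $A\setminus\{v\}$, $A\in\cA$, form a totally balanced family. By induction they lie in a vine $\cV'$ on $\Omega\setminus\{v\}$. Those with $v\in A$ form a chain, and by \eqref{twomax} this chain can be refined to a chain $(B_i)$ as above.
\end{proof}

Fix a vine $\cV$ on $[m]$. The letter $\cU$ denotes an order ideal of $(\cV,\subset)$ that contains all singletons and whose members have at most $n$ elements. Let
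\[
Z(\cU)=\{(Y_C)_{C\in\cU}:\ Y_C\subset K^n,\ \dim Y_C=|C|,\ Y_B\subset Y_C\text{ for }B\subset C\},
\]
a closed subscheme of a product of Grassmannians. We use $Y_C$ for the tautological bundles as well. Let $V(\cU)$ be the bundle of lines in $\cO\oplus Y_{\{1\}}\oplus\dots\oplus Y_{\{m\}}$ over $Z(\cU)$. The inclusion of this vector bundle in $\cO\oplus(\cO^n)^m$ defines a morphism $\pi\colon V(\cU)\to\PP$. For nonempty $C\in\cU$ let $E_C\subset V(\cU)$ be the subscheme defined by $x_i=0$ if $C=\{i\}$, and by $Y_{C'}=Y_{C''}$ if $|C|\ge2$.

\begin{proposition}\label{tower}\leavevmode
\begin{enumerate}
\item $V(\cU)$ is smooth and irreducible of dimension $mn$, and the $E_C$ are pairwise distinct prime divisors.
\item $\pi$ is a composition of marked blow-ups, and $V(\cU)$ resolves all $C\in\cU$.
\item For $C\in\cU$ one has $I_C\cO_{V(\cU)}=\cO(-\sum E_B)$, where the sum is over the nonempty $B\in\cU$ with $B\subset C$.
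\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $v$ be the element added last in the construction of $\cV$. The members of $\cU$ that contain $v$ are $C_i=B_{i-1}\cup\{v\}$, $i=1,\dots,k$, for some $k$. Suppose that the spaces indexed by the other members have been chosen. The choice of $Y_{C_k}\supset Y_{B_{k-1}}$ is a $\PP^{n-k}$-bundle. For $i=k-1,\dots,1$, the choice of $Y_{C_i}$ between $Y_{B_{i-1}}$ and $Y_{C_{i+1}}$ is then a $\PP^1$-bundle. All other inclusions are consequences of these. By induction $Z(\cU)$ is a tower of projective bundles of dimension $m(n-1)$.

The scheme $E_{C_{i+1}}$ is the preimage of the section $Y_{C_i}=Y_{B_i}$ of one of the $\PP^1$-bundles. Thus the $E_C$ with $|C|\ge2$ are prime divisors that come from sections at different stages of the tower. The $E_{\{i\}}$ are distinct hyperplane bundles in $V(\cU)\to Z(\cU)$.

(2) We prove by induction on $\cU$ that $\pi$ is a composition of marked blow-ups and that $Y_C/Y_B$ is marked whenever $B\subset C$ in $\cU$ and $|C|=|B|+1$. Then every $Y_C$ is marked.

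Suppose that $\cU$ consists of $\emptyset$ and the singletons. We blow up the zero schemes of $x_1,\dots,x_m\colon\cO(-1)\to\cO^n$ in turn. After $i$ steps we have the bundle of lines in $\cO\oplus Y_{\{1\}}\oplus\dots\oplus Y_{\{i\}}\oplus(\cO^n)^{m-i}$ over $(\PP^{n-1})^i$. So each centre has codimension $n$, each blow-up is marked, and $Y_{\{i\}}\cong\cO(-1)(E_{\{i\}})$ is marked.

Now we pass from $\cU$ to an order ideal $\cU\cup\{C\}$. On $V(\cU)$ we have the marked line bundles $\alpha=Y_{C''}/Y_{C^\circ}$ and $\beta=Y_{C'}/Y_{C^\circ}$, and the natural map
\[
\sigma\colon\alpha\to Q=\cO^n/Y_{C'}.
\]
Let $\Sigma$ be its zero scheme and $c=\rank Q$. By \eqref{twomax}, $V(\cU\cup\{C\})$ is the scheme of lines in $Q$ that contain the image of $\sigma$. The preimage of $\Sigma$ is $E_C$, and it is a $\PP^{c-1}$-bundle over $\Sigma$. By (1), $\Sigma$ has codimension $c$. So $V(\cU\cup\{C\})\to V(\cU)$ is the marked blow-up defined by $\sigma$.

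The maps $\alpha\to Y_C/Y_{C'}$ and $\beta\to Y_C/Y_{C''}$ both have zero scheme $E_C$. Hence $Y_C/Y_{C'}\cong\alpha(E_C)$ and $Y_C/Y_{C''}\cong\beta(E_C)$. Both are marked since $\alpha|_\Sigma=\beta|_\Sigma$.

(3) The ideal $I_C$ defines the zero divisor $H_C$ of $\bigwedge_{i\in C}x_i\colon\cO(-|C|)\to\det Y_C$. The claim is clear for $|C|\le1$. Otherwise write $C=C'\cup\{v\}$. Then $H_C-H_{C'}$ is the zero divisor of $x_v\colon\cO(-1)\to Y_C/Y_{C'}$. This map factors through $Y_{C''}/Y_{C^\circ}$, so
\[
H_C-H_{C'}=H_{C''}-H_{C^\circ}+E_C.
\]
The claim follows by induction from \eqref{twomax}.
\end{proof}

\begin{theorem}\label{mainbal}
Let $A_1,\dots,A_r$ belong to a totally balanced family of subsets of $[m]$. Then $J=I_{A_1}\cdots I_{A_r}$ has a linear resolution and satisfies \eqref{primary}.
\end{theorem}

\begin{proof}
By Lemma \ref{vine} the $A_j$ lie in some $\cU$. Put $V=V(\cU)$. The resolution is linear by Proposition \ref{tower}(2) and Theorem \ref{criterion}.

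By Laplace expansion $I_A\subset I_B$ for $B\subset A$. So $J$ is contained in the right hand side of \eqref{primary}. Conversely, let $f$ be a form in that ideal. For nonempty $B\in\cU$ set $S(B)=\{j:B\subset A_j\}$. Then $f\in I_B^{|S(B)|}$, so $f$ vanishes to order at least $|S(B)|$ along $E_B$. By Proposition \ref{tower}, the $E_B$ are distinct prime divisors on a smooth variety, and
\[
J\cO_V=\cO\Bigl(-\sum_B|S(B)|\,E_B\Bigr).
\]
Hence $f$ is a section of $\pi_*(J\cO_V)(\deg f)=J\cO_\PP(\deg f)$. It follows that $f\in JR[x_0]\cap R=J$.
\end{proof}

The powers of an ideal of maximal minors are primary and integrally closed \cite[9.17, 9.18]{BV}. After omission of the unit ideals, \eqref{primary} is therefore a primary decomposition, in general a redundant one.

\begin{corollary}
In the situation of Theorem \ref{mainbal}, the multi-Rees algebra $\Rees$ of $I_{A_1},\dots,I_{A_r}$ is normal. In characteristic $0$ it is Cohen--Macaulay.
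\end{corollary}

\begin{proof}
By \eqref{primary} all products of the $I_{A_j}$ are integrally closed, so $\Rees$ is normal. Over $\pi^{-1}(\Spec R)\subset V$ consider the relative spectrum of $\bigoplus_{e\in\mathbb N^r}I_{A_1}^{e_1}\cdots I_{A_r}^{e_r}\cO_V$. It is the total space of a vector bundle, and it is proper and birational over $\Spec\Rees$. By Theorem \ref{criterion} its structure sheaf has no higher cohomology. Thus $\Rees$ has rational singularities in characteristic $0$.
\end{proof}

\begin{proposition}\label{converse}
Let $m\le n$. If $A_1,\dots,A_k$ are the sets of a special cycle, then \eqref{primary} fails for $J=I_{A_1}\cdots I_{A_k}$.
\end{proposition}

\begin{proof}
Let $P$ be a matrix over $K$ whose rows $v_1,\dots,v_k$ are all equal to the first unit vector, and whose other rows are further, pairwise distinct unit vectors. Let $\mathfrak p$ be the maximal ideal of the local ring at $P$. Then $J\subset\mathfrak p^k$. For $|S|\ge2$ the set $A_S$ contains at most one $v_i$, so $I_{A_S}$ is the unit ideal at $P$. Locally, the right hand side of \eqref{primary} is therefore $\bigcap I_{A_j}$, which contains $I_{[m]}$. But $P$ has rank $m-k+1$, so some $m$-minor vanishes only to order $k-1$ at $P$.
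\end{proof}

To vary the columns we add generic rows and treat them as constants. Let $\widetilde X$ be the generic matrix formed by $X$ and a matrix $Z$ of additional rows, and let $L=K(Z)$. Consider a set $C=A\sqcup D$ of at most $n$ rows of $\widetilde X$, with $A$ from $X$ and $D$ from $Z$. Suppose that $g\in\GL_n(L)$ and that the rows $D$ of $Zg$ span the coordinate subspace $\langle e_j:j\notin B\rangle$. Then
\begin{equation}\label{constants}
I_CL[X]\ \text{ is the ideal $I(A,B)$ of the matrix $Xg$},
\end{equation}
and $Xg$ is a generic matrix over $L$.

\begin{lemma}\label{special}
If $\widetilde J=I_{C_1}\cdots I_{C_r}\subset K[\widetilde X]$ has a linear resolution, then so has $\widetilde JL[X]$.
\end{lemma}

\begin{proof}
Grade by the degrees in $X$ and in $Z$. The generators of $\widetilde J$ have a common bidegree $(d,d')$. The $i$-th module of its minimal resolution is generated in bidegrees $(d+a,d'+b)$ with $a,b\ge0$ and $a+b=i$. After localization we get a graded free resolution over $L[X]$ whose $i$-th module is generated in degrees $\le d+i$.
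\end{proof}

\begin{corollary}\label{submatrices}
Let $J=\prod_{j=1}^rI(A_j,B_j)$. Suppose that
\begin{itemize}
\item[(a)] the sets $A_j\sqcup([n]\setminus B_j)\subset[m]\sqcup[n]$ form a totally balanced family, or
\item[(b)] all $A_j\times B_j$ are anchored blocks.
\end{itemize}
Then $J$ has a linear resolution, and
\[
J=\bigcap_{\emptyset\ne S\subset[r]}I\Bigl(\bigcap_{j\in S}A_j,\ \bigcup_{j\in S}B_j\Bigr)^{|S|}.
\]
\end{corollary}

\begin{proof}
In case (a) take $Z$ of size $n\times n$ and $g=Z^{-1}$. Apply Theorem \ref{mainbal} to $\widetilde X$, and then use Lemma \ref{special} and \eqref{constants}. Localization commutes with finite intersections.

In case (b) we add $2n$ rows and order the rows of $\widetilde X$ as
\[
z_n,\dots,z_1,\ x_1,\dots,x_m,\ z_1',\dots,z_n'.
\]
Two generic flags are opposite. So for a suitable $g$ and all $i$, the vectors $z_1g,\dots,z_ig$ span $\langle e_1,\dots,e_i\rangle$ and $z_1'g,\dots,z_i'g$ span $\langle e_{n-i+1},\dots,e_n\rangle$. The block $[p,q]\times[a,b]$ corresponds to the rows
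\[
z_1,\dots,z_{a-1},\quad x_p,\dots,x_q,\quad z_1',\dots,z_{n-b}'.
\]
If the block is anchored, these rows form an interval, so Theorem \ref{mainbal} applies again. It gives the formula with $\bigcup B_j$ replaced by the smallest interval containing it. The intersection in the corollary lies between $J$ and that one.
\end{proof}

\section{Sagbi deformation}\label{SectSagbi}

We fix a diagonal monomial order on $R$, so that the initial monomial of each minor is the product of its main diagonal. For a block $\rho=[p,q]\times[a,b]$ let $I(\rho)$ be its ideal of maximal minors. A \emph{diagonal} of $\rho$ is a strictly increasing map $\gamma\colon[p,q]\to[a,b]$, and we set $x^\gamma=\prod_ix_{i\gamma(i)}$. Diagonals are compared pointwise. Note that the maximum and the minimum of two strictly increasing maps are strictly increasing. By a theorem of Conca \cite{Co}, $\ini(I(\rho)^k)$ is generated by the products of $k$ monomials $x^\gamma$.

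The upper left corners of the anchored blocks lie in the first row or the first column. We can therefore list all anchored blocks as $\rho_k=[p_k,q_k]\times[a_k,b_k]$, $k=1,\dots,w$, in such a way that
\begin{equation}\label{order}
k\le l\quad\Longrightarrow\quad p_k\le p_l\ \text{ and }\ a_k\ge a_l.
\end{equation}

\begin{lemma}\label{two}
For all $k,l$ one has $\ini(I(\rho_k)I(\rho_l))=\ini(I(\rho_k))\ini(I(\rho_l))$.
\end{lemma}

\begin{proof}
Call the blocks $\rho=[p,q]\times[a,b]$ and $\rho'=[p',q']\times[a',b']$, where $p\le p'$ and $a\ge a'$. Let $\mu$ be a monomial in the left hand side. It is divisible by $x^\gamma$ and by $x^{\gamma'}$ for some diagonals $\gamma$ of $\rho$ and $\gamma'$ of $\rho'$. We must choose them so that $x^\gamma x^{\gamma'}$ divides $\mu$. This is automatic if $q<p'$.

Otherwise both ideals are contained in $I(\rho'')$, where
\[
\rho''=[p',\min(q,q')]\times[a',\max(b,b')].
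\]
By Conca's theorem $x^\delta x^\varepsilon\mid\mu$ for two diagonals of $\rho''$. Passing to their minimum and maximum, we may assume $\delta\le\varepsilon$. Because the lower right corners lie in the last row or the last column, one of the following cases occurs.

\emph{Case 1: $q\le q'$ and $b\ge b'$.} On the common rows $[p',q]$ replace $\gamma$ by $\max(\gamma,\varepsilon)$ and $\gamma'$ by $\min(\gamma',\delta)$. We have raised a final segment of $\gamma$ to values $\le b$ and lowered an initial segment of $\gamma'$ to values $\ge a'$. So we still have diagonals of $\rho$ and $\rho'$, and each of their monomials divides $\mu$. In the common rows $\gamma'\le\delta\le\varepsilon\le\gamma$. If $\gamma$ and $\gamma'$ share a position, then so do $\delta$ and $\varepsilon$, and the square of the variable divides $\mu$. Hence $x^\gamma x^{\gamma'}\mid\mu$.

\emph{Case 2: $q\ge q'$ and $b\le b'$.} Here $\rho''=\rho'$. If $\gamma(i)>\delta(i)$ for all $i\in[p',q']$, take $\gamma'=\delta$. Otherwise let $h$ be the first row with $\gamma(h)\le\delta(h)$. Take $\gamma'$ equal to $\delta$ in the rows before $h$ and equal to $\varepsilon$ on $[h,q']$. Replace $\gamma$ by $\min(\gamma,\delta)$ on $[h,q']$. This does not change $\gamma(h)$, so $\gamma$ remains a diagonal of $\rho$. Now $\gamma>\gamma'$ in the common rows before $h$, and $\gamma\le\delta\le\varepsilon=\gamma'$ on $[h,q']$. We conclude as in Case 1.
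\end{proof}

Let $\Rees=R[I(\rho_1)y_1,\dots,I(\rho_w)y_w]$ be the multi-Rees algebra. For each diagonal $\gamma$ of $\rho_k$ we take a variable $T_{k,\gamma}$, and define the $R$-algebra map
\[
\Phi\colon R[T_{k,\gamma}]\to R[y_1,\dots,y_w],\qquad\Phi(T_{k,\gamma})=x^\gamma y_k.
\]
Order the variables linearly so that the $x_{ij}$ are the largest, and so that $T_{k,\gamma}<T_{l,\delta}$ if $k<l$, or if $k=l$, $\gamma\ge\delta$ and $\gamma\ne\delta$. We use the associated degree reverse lexicographic order. The exchange argument below follows the idea, used in \cite{BBC,BC1}, of splitting off an extreme diagonal.

\begin{proposition}\label{toric}
$\Ker\Phi$ has a Gr\"obner basis of quadratic binomials with squarefree initial terms.
\end{proposition}

\begin{proof}
Let $\mu>\nu$ be monomials with $\Phi(\mu)=\Phi(\nu)$. We must find such a binomial whose initial term divides $\mu$, and we may assume that $\mu$ and $\nu$ are coprime. They have the same degree and, for each $k$, the same number of factors $T_{k,*}$. So the smallest variable in $\mu\nu$ is some $T_{k,\varphi}$ dividing $\nu$, and the smallest variable in $\mu$ is some $T_{k,\gamma}$ with the same $k$.

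Since $T_{k,\varphi}<T_{k,\gamma}$, there is a row $i$ with $\gamma(i)<\varphi(i)$. Take the last one. Then
\begin{equation}\label{room}
\varphi(i)<\varphi(i+1)\le\gamma(i+1)\qquad\text{if }i<q_k.
\end{equation}
The variable $x_{i\varphi(i)}$ divides $\Phi(\mu)$ but not $x^\gamma$.

Suppose that it divides $\mu$. Let $\gamma'$ arise from $\gamma$ by changing the value at $i$ to $\varphi(i)$. By \eqref{room} this is a diagonal of $\rho_k$, and we can use the binomial
\[
x_{i\varphi(i)}T_{k,\gamma}-x_{i\gamma(i)}T_{k,\gamma'}.
\]

Otherwise $\mu$ has a factor $T_{l,\delta}>T_{k,\gamma}$ with $\delta(i)=\varphi(i)$. By \eqref{order}, both $\gamma$ and $\delta$ are defined on $[p_l,i]$. On these rows put $\gamma'=\max(\gamma,\delta)$ and $\delta'=\min(\gamma,\delta)$, and elsewhere put $\gamma'=\gamma$ and $\delta'=\delta$. Since $\gamma'(i)=\varphi(i)$, it follows from \eqref{room} that $\gamma'$ is a diagonal of $\rho_k$. The map $\delta'$ is obtained by lowering an initial segment of $\delta$ to values $\ge\min(a_k,a_l)=a_l$, so it is a diagonal of $\rho_l$. We use the binomial
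\[
T_{k,\gamma}T_{l,\delta}-T_{k,\gamma'}T_{l,\delta'}.
\]
In both cases the first term is initial, because $T_{k,\gamma'}$ is smaller than its two factors.
\end{proof}

\begin{theorem}\label{mainsagbi}
Let $J=I(\rho_1)^{e_1}\cdots I(\rho_w)^{e_w}$ with $e_1,\dots,e_w\ge0$.
\begin{enumerate}
\item The natural generators of $J$ form a Gr\"obner basis. Equivalently, $\ini(J)=\prod\ini(I(\rho_k))^{e_k}$.
\item $\Rees$ is Koszul, normal and Cohen--Macaulay.
\item $J$ and $\ini(J)$ have linear resolutions.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Psi\colon R[T_{k,\gamma}]\to\Rees$ send $T_{k,\gamma}$ to $y_k$ times the minor with diagonal $\gamma$. We apply the Sagbi criterion \cite[Proposition 1.1]{CHV}. It says that the images of the variables form a Sagbi basis of $\Rees$ if, for each $g$ in a binomial generating set of $\Ker\Phi$, the polynomial $\Psi(g)$ is a linear combination of images of monomials whose initial monomials do not exceed $\ini(\Psi(g))$.

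For the binomials of Proposition \ref{toric}, $\Psi(g)$ lies in $I(\rho_k)y_k$ or in $I(\rho_k)I(\rho_l)y_ky_l$. The natural generators of these ideals are Gr\"obner bases, by Conca's theorem and Lemma \ref{two}. The division algorithm therefore gives the required expression. Hence $\ini(\Rees)$ is the image of $\Phi$, and this is (1).

By Proposition \ref{toric}, $\ini(\Rees)$ is Koszul. It is normal by \cite[Proposition 13.15]{St}, and Cohen--Macaulay by Hochster's theorem. These properties pass from $\ini(\Rees)$ to $\Rees$ \cite[Section 2]{CHV}, which proves (2).

Ideals whose multi-Rees algebra is Koszul have linear products, by a theorem of Blum \cite{Bl}; see also \cite[Section 3]{BC2}. Applied to $\Rees$ and $\ini(\Rees)$, this gives (3). For $J$ it is a second proof of the linearity in Corollary \ref{submatrices}(b).
\end{proof}

Square blocks give principal ideals and can be added at will in (1). No other block can.

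\begin{proposition}\label{maximal}
Let $\rho$ be a block that is neither square nor anchored. Then there is a block $\rho'$ of full width with $\ini(I(\rho)I(\rho'))\ne\ini(I(\rho))\ini(I(\rho'))$.
\end{proposition}

\begin{proof}
A rotation of $X$ by $180$ degrees takes diagonal orders to diagonal orders. So we may assume that $\rho=[p,q]\times[a,b]$ with $q<m$ and $b<n$. Put $t=q-p+1$ and $\rho'=[p,q+1]\times[1,n]$. Choose $c_0<\dots<c_t$ in $[a,b]$, and let $S$ stand for $c_2,\dots,c_t$. We denote minors on consecutive rows starting with row $p$ by their columns. The three-term Pl\"ucker relation reads
\[
[S,n]\,[c_0,c_1,S]=[c_1,S]\,[c_0,S,n]-[c_0,S]\,[c_1,S,n].
\]
The right hand side lies in $I(\rho)I(\rho')$. The initial monomial of the left hand side has degree $2t+1$ and is divisible by $x_{qn}$, which lies on no diagonal of $\rho$ or $\rho'$.
\end{proof}

\section{Arbitrary submatrices}\label{SectArb}

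We first apply Theorem \ref{criterion} to two families that contain special cycles.

\begin{proposition}\label{graphs}
The ideals $I_A$ with $|A|\le2$ have linear products. If $m\le3$, the family of all $I_A$ has linear products.
\end{proposition}

\begin{proof}
Principal factors do not affect linearity, so by Theorem \ref{mainbal} we may assume $m,n\ge3$. We start from the variety $V(\cU)$ for which $\cU$ consists of $\emptyset$ and the singletons. It is a projective bundle over $(\PP^{n-1})^m$, and the bundles $L_i=Y_{\{i\}}$ are marked. We describe further blow-ups on $(\PP^{n-1})^m$ and tacitly pull them back to the projective bundle.

For $S\subset[m]$ with $|S|\ge2$, let $\Delta_S$ be the locus where the $L_i$, $i\in S$, coincide. Blow up the strict transforms of the $\Delta_S$ in an order of decreasing $|S|$. The result is the Fulton--MacPherson space $W$. We use the following facts from \cite{FM} and \cite[Theorems 1.2, 1.3]{Li}. All centres are smooth. The ideal of each $\Delta_S$ becomes invertible on $W$. The preimage of $\bigcup\Delta_S$ is the union of the strict transforms $D_S$ of the exceptional divisors. Finally, $D_S\cap D_T=\emptyset$ unless $S$ and $T$ are disjoint or comparable.

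The generic point of $\Delta_T$ lies on none of the loci blown up before it. Hence each $D_T$ is also the total transform of its exceptional divisor, and the order along $D_T$ is the order along $\Delta_T$. It follows that
\begin{equation}\label{diagonal}
\text{the scheme-theoretic preimage of $\Delta_S$ in $W$ is }\sum_{T\supset S}D_T.
\end{equation}

We claim that all these blow-ups are marked, and that at each stage
\begin{equation}\label{FMmarked}
L_j\Bigl(\sum_{T\in\cT}D_T\Bigr)
\end{equation}
is marked whenever $\cT$ is closed under supersets and all its members contain $j$. The sum extends over the sets treated so far.

Suppose that $S$ is next. Fix $i\in S$ and put $D=\sum_{T\supsetneq S}D_T$. The maps $L_j\to\cO^n/L_i$, $j\in S\setminus\{i\}$, define $\Delta_S$. They vanish on $D$, and so they induce maps
\[
\sigma_j\colon L_j(D)\to\cO^n/L_i,
\]
whose sources are marked by induction. By \eqref{diagonal} their common zero scheme $\Sigma$ has preimage $D_S$ in $W$. So it has the same support as the centre, which has codimension $(|S|-1)(n-1)$. Being a generically reduced local complete intersection, $\Sigma$ is equal to the centre. The bundles $L_j(D)$, $j\in S$, agree on $\Sigma$, so the blow-up is marked.

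If $S\notin\cT$, the bundle \eqref{FMmarked} is simply pulled back. Let $S\in\cT$. An earlier $T\in\cT$ meets $S$, so either $T\supsetneq S$ or $D_T$ misses $\Sigma$. Hence \eqref{FMmarked} restricts to $L_j(D)|_\Sigma$, and its twist by $D_S$ is marked. This proves the claim.

By \eqref{diagonal}, the map $L_j(\sum_{T\ni i,j}D_T)\to\cO^n/L_i$ vanishes nowhere on $W$. Its image is $Y_{\{i,j\}}/L_i$ for a marked subbundle $Y_{\{i,j\}}$. So all pairs are resolved, and Theorem \ref{criterion} gives the first assertion.

Now let $m=3$. One more blow-up is needed, as in the classical construction of Schubert's space of triangles. Let $\cI\subset\cO_W$ be the ideal of the zero scheme of $L_1\otimes L_2\otimes L_3\to\bigwedge^3\cO^n$. We show that
\begin{equation}\label{triangle}
\cI=\cI_\Sigma(-2D_{123}-D_{12}-D_{13}-D_{23}),
\end{equation}
where $\Sigma$ has pure codimension $n-2$. By symmetry we may work at a point outside $D_{12}\cup D_{13}$. Represent the $L_i$ by points $P_i$ of a common affine chart of $\PP^{n-1}$. By \eqref{diagonal},
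\[
P_1-P_3=\varepsilon u,\qquad P_2-P_3=\varepsilon\eta u',
\]
where $\varepsilon$ and $\eta$ are local equations of $D_{123}$ and $D_{23}$, and the vectors $u,u'$ vanish nowhere. So $\cI$ is $\varepsilon^2\eta$ times the ideal of $2$-minors of $(u,u')$. The map $([u],[u'])$ to $\PP^{n-2}\times\PP^{n-2}$ is smooth. Indeed, in the chart the first blow-up is a vector bundle over $\PP^{2n-3}$, and the blow-up of $\PP^{2n-3}$ in two complementary subspaces $\PP^{n-2}$ is a $\PP^1$-bundle over their product. Thus the $2$-minors define a subscheme of codimension $n-2$, and \eqref{triangle} holds.

We have $\det Y_{\{1,2\}}=L_1\otimes L_2(D_{123}+D_{12})$. Hence \eqref{triangle} says that $\Sigma$ is the zero scheme of the induced map
\[
L_3(D_{123}+D_{13}+D_{23})\to\cO^n/Y_{\{1,2\}}.
\]
Its source has the form \eqref{FMmarked}, so the blow-up of $\Sigma$ is marked. The twist of the source by the exceptional divisor is a marked line bundle and a subbundle of $\cO^n/Y_{\{1,2\}}$. Therefore $\{1,2,3\}$ is resolved as well.
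\end{proof}

The obstruction to linearity comes from relations whose coefficients involve more than one row. Let $m\ge2$. Split $X$ into a matrix $U$ of two columns and the matrix $G$ of the other columns, and let $G_h$ be row $h$ of $G$. Consider a submatrix with $t$ rows that uses both columns of $U$ and $t-1$ columns of $G$. Two of its maximal minors are linear in $U$. Up to sign they are the entries of $vU$, where the \emph{cofactor vector} $v\in K[G]^m$ is supported on the $t$ rows and orthogonal to the $t-1$ columns. The other maximal minors have degree $2$ in $U$.

\begin{lemma}\label{obstruction}
Consider $2m$ such submatrices, with cofactor vectors $v_i$ and $w_i$, $i\in\mathbb Z/m$. Suppose that the $v_i$ form a basis of $K(G)^m$ and that $w_i=a_iv_i+b_iv_{i+1}$ with nonzero $a_i,b_i\in K(G)$. If $\tau=\prod b_i/a_i$ lies in none of the fields $K(G_h)$, then the product $J$ of the $2m$ ideals of maximal minors is not linearly presented.
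\end{lemma}

\begin{proof}
Put $u_i=v_iU$ and $u_i'=w_iU$. Take a relation among the natural generators of $J$. Discard the generators of degree $>2m$ in $U$, and set $U=0$ in the remaining coefficients. The result is a multilinear form $g$ in $2m$ pairs of variables, with coefficients in $K[G]$. It vanishes at $(u_i,u_i')_i$, as one sees from the terms of degree $2m$ in $U$. The assignment of $g$ is $R$-linear if $U$ acts as zero on the forms. It is not the zero map, since we can clear denominators in the relation
\[
\prod_i\det(u_i,u_i')-\tau\prod_i\det(u_i',u_{i+1})=0.
\]

Suppose that $J$ is linearly presented. All natural generators have the same degree in the $\mathbb Z^m$-grading by rows. So their relations are generated by relations whose coefficients are constants or linear forms in a single row. One of these gives a nonzero form $g$ with coefficients in some $K[G_h]$. Write $u_i=\lambda_i(1,s_i)$ and $u_i'=\lambda_i'(1,s_i')$. Then the $2m$ elements $s_i,s_i'$ are algebraically dependent over $K(G_h)$.

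On the other hand, the $2m$ elements $\lambda_i,s_i$ are algebraically independent over $K(G)$, and
\[
\frac{s_i'-s_i}{s_{i+1}-s_i'}=\frac{b_i\lambda_{i+1}}{a_i\lambda_i}.
\]
Hence $s_1,\dots,s_m,s_1',\dots,s_{m-1}'$ are algebraically independent over $K(G)$. The product of the $m$ equations shows that $\tau$ lies in the field generated by all $s_i,s_i'$. Since $\tau\in K(G)$ is transcendental over $K(G_h)$, these elements generate an extension of $K(G_h)$ of transcendence degree $2m$. This is a contradiction.
\end{proof}

\begin{example}\label{examples}
The lemma applies to the following submatrices, written as $(\text{rows}\,|\,\text{columns})$. Those giving $v_1,\dots,v_m$ precede the semicolon, and those giving $w_1,\dots,w_m$ follow it. Brackets denote minors on initial rows. To compute $\tau$, note that $b_i/a_i=-\langle v_i,\ell\rangle/\langle v_{i+1},\ell\rangle$ for any vector $\ell$ orthogonal to $w_i$ but not to $v_{i+1}$.
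\begin{itemize}
\item[(a)] Size $2\times4$, with $U$ in columns $2,3$:
\[
(1|23),\ (2|23);\ (12|123),\ (12|234),\qquad\tau=\frac{x_{11}x_{24}}{x_{21}x_{14}}.
\]
\item[(b)] Size $2\times6$, with $U$ in columns $1,2$:
\[
(12|123),\ (12|124);\ (12|125),\ (12|126),\qquad\tau=\frac{[35][46]}{[36][45]}.
\]
\item[(c)] Size $3\times4$, with $U$ in columns $3,4$:
\begin{gather*}
(12|234),\ (2|34),\ (23|234);\ (1|34),\ (3|34),\ (123|1234),\\
\tau=\pm\frac{x_{12}(x_{21}x_{32}-x_{22}x_{31})}{x_{32}[12]}.
\end{gather*}
\item[(d)] Size $3\times6$, with $U$ in columns $3,4$:
\begin{gather*}
(12|234),\ (12|345),\ (123|2345);\ (1|34),\ (123|3456),\ (123|1234),\\
\tau=\pm\frac{x_{12}[56][125]}{x_{15}[12][256]}.
\end{gather*}
\end{itemize}
\end{example}

\begin{theorem}\label{range}\leavevmode
\begin{enumerate}
\item The family of all $I_A$ has linear products if and only if $\min(m,n)\le3$.
\item The family of all $I(A,B)$ has linear products if and only if $m=1$ or $n\le3$.
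\end{enumerate}
\end{theorem}

\begin{proof}
(1) The case $m\le3$ is in Proposition \ref{graphs}. So is the case $n\le3$, because $I_A$ is principal for $|A|=n$.

Let $m,n\ge4$, and suppose that the product of the $I_A$ over the four $3$-subsets of $[4]$ has a linear resolution. The part of the multigraded resolution that has degree $0$ in the rows and columns beyond the fourth resolves the same product for a $4\times4$ matrix. Now treat rows $3$ and $4$ as the matrix $Z$ of Lemma \ref{special}, and choose $g$ so that $Zg$ has rows $e_1$ and $e_4$. By \eqref{constants}, the product in Example \ref{examples}(a) has a linear resolution. This contradicts Lemma \ref{obstruction}.

(2) For $m=1$ the ideals are generated by linear forms, and such ideals have linear products \cite{CH}. For $n\le3$ apply (1) to a matrix with $m+n$ rows, and use Lemma \ref{special} and \eqref{constants} with $g=Z^{-1}$. In all other cases $X$ contains the matrix of Example \ref{examples}(a).
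\end{proof}

\begin{corollary}
The following table records whether the wide submatrices with rows and columns of the indicated kinds give a family with linear products for all $m$ and $n$.
\begin{center}
\upshape
\begin{tabular}{l|cccc}
rows $\backslash$ columns & all & final segments & intervals & arbitrary\\ \hline
all & yes & yes & yes & no\\
initial segments & yes & yes & no & no\\
intervals & yes & no & no & no\\
arbitrary & no & no & no & no
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
The positive entries consist of anchored blocks. The families grow downwards and to the right. The four minimal negative entries, from top to bottom, follow from Examples \ref{examples}(b), (d), (c) and Theorem \ref{range}(1).
\end{proof}

\end{document}
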